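\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\uW}{\mathbf{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
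\newcommand{\m}{\mathfrak{m}}
\newcommand{\kb}{\bar{k}}
\newcommand{\sm}{\smallskip}

\title[Maximal tori and parabolic subgroups over LG-rings]
{Maximal tori and parabolic subgroups over LG-rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gille and Neher showed that a reductive group scheme over an LG-ring has a
maximal torus, and that its parabolic subgroups and maximal split tori satisfy
the usual conjugacy theorems. We give a shorter proof, which applies the
definition of an LG-ring to two explicit polynomials. It needs neither Cartan
subalgebras nor the classification of root systems, and it includes the required
statements over finite fields. Conjugacy of maximal split tori is obtained
without a linearity hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Over a semilocal ring, Grothendieck constructed maximal tori in reductive group
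schemes, and Demazure established conjugacy theorems for parabolic subgroups and
split tori \cite[XIV, 3.20; XXVI, \S\S5--6]{SGA3}. Gille and Neher \cite{GN}
carried these theorems over to LG-rings, the rings over which a polynomial has
a unit value whenever it has a non-zero value over each residue field. We reprove
their main results. For a reductive group scheme $G$ over an LG-ring $R$, these
read as follows.
\begin{enumerate}
\item\label{i1} The group $G$ has a maximal torus, and each parabolic subgroup
  contains one (\ref{thm-tori}).
\item\label{i2} Parabolic subgroups having the same type are $G(R)$--conjugate
  (\ref{thm-conj}).
\item\label{i3} Minimal parabolic subgroups are $G(R)$--conjugate
  (\ref{thm-min}). If $R$ is connected, so are maximal split subtori
  (\ref{thm-split}).
\end{enumerate}
The original statements are \cite[2.6, 2.8, 3.1, 4.7]{GN}. There, $R$ is
connected in both halves of \eqref{i3}, and the second half assumes that $G$ has
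a faithful linear representation.

As in \cite{SGA3} and \cite{GN}, we get a torus from a regular element of the
Lie algebra, and conjugacy from parabolic subgroups in general position. The
simplification lies in how these two ideas are carried out.

The proof of \eqref{i1} in \cite{GN} relies on the theory of regular sections,
Cartan subalgebras and subgroups of type (C) in expos\'es XIII and XIV of
\cite{SGA3} (see \cite{Cot} for an exposition of results from XIV), on
noetherian reduction, and on the Chevalley--Serre theorem
\cite[XIV, App.]{SGA3}. That theorem supplies regular elements over finite
fields, and its proof goes through the classification. We quote nothing from
these two expos\'es. We find an element $x$ of the Lie algebra at which the
discriminant is a unit, and check directly that the identity component of its
centralizer is a maximal torus. Twisted Coxeter elements give a uniform proof
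of the Chevalley--Serre theorem in less than a page.

For \eqref{i2} and \eqref{i3} we make a single determinant invertible
(\ref{prop-trans}). This gives \eqref{i2} at once, and the Borel--Tits conjugacy
theorem over the residue fields is not needed as an input. It also shows that two
minimal parabolic subgroups have the same type, which reduces \eqref{i3} to
\eqref{i2}. So we can do without the results of \cite{GN} on quasi-compact open
subschemes, subgroups of type (RC), triples of parabolic subgroups and maximal
tori in intersections, and without the isotriviality of linear tori.
\sm

{\em Organization of the paper.} The form of the LG-property that we use is
recorded in \S\ref{sec-LG}. Statements \eqref{i1}, \eqref{i2} and \eqref{i3} are
proved in \S\ref{sec-tori}, \S\ref{sec-par} and \S\ref{sec-min}. Each of these
three sections opens with the structure theory it quotes, and the sources of the
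individual arguments are given where they occur.
\sm

{\em Notation.} Rings are commutative and unital, and $G$ is a reductive group
scheme over a ring $R$, which is arbitrary unless stated otherwise. The Lie
algebras of $G,T,P',Q$ are $\frg,\frt,\frp',\frq$. We write ${}^gH=gHg^{-1}$,
and $\uW(M)$ for the vector group of a finite projective module $M$. A citation
such as [XXVI, 2.3] refers to \cite{SGA3}.

\section{LG-rings}\label{sec-LG}

All that we need about LG-rings is their definition, in a coordinate-free form.

\subsection{Definition {\rm (\cite{MW}, \cite{EG})}}
A ring $R$ is an {\em LG-ring\/} if every $f\in R[X_1,\dots,X_n]$ that has a
non-zero value on $(R/\m)^n$ for each maximal ideal $\m$ has a unit value on
$R^n$. Semilocal rings are examples.

\begin{lem}\label{lem-LG}
Let $R$ be an LG-ring, $M$ a finite projective $R$--module and $f$ a regular
function on $\uW(M)$. If $f$ has a non-zero value on $M/\m M$ for each maximal
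ideal $\m$, then $f(x)\in R^\times$ for some $x\in M$.
\end{lem}

\begin{proof}
Choose a linear surjection $\pi\colon R^n\to M$. It stays surjective modulo each
$\m$, so the definition applies to the polynomial $f\circ\pi$.
\end{proof}

\section{Maximal tori}\label{sec-tori}

We show that a unit value of the discriminant produces a maximal torus
(\ref{prop-cent}), and that the discriminant of an adjoint group has a non-zero
value over every field (\ref{prop-field}).

\subsection{Some known facts}\label{facts-tori}
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{ft-split} \'Etale-locally, $G$ has a split maximal torus $T$ with a
  root decomposition $\frg=\frt\oplus\bigoplus_{\alpha\in\Phi}\frg_\alpha$.
  Each $\frg_\alpha$ has rank one, and $y\in\frt$ acts on it by the scalar
  $d\alpha(y)$ \cite[\S5.1]{Con}.
\item\label{ft-ad} The quotient of $G$ by its centre is {\em adjoint}: in each
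  geometric fibre, the simple roots form a basis of the character group. The
  preimage in $G$ of a maximal torus of this quotient is a maximal torus
  \cite[3.3.5]{Con}.
\item\label{ft-jordan} Over an algebraically closed field, any $x\in\frg$ has a
  Jordan decomposition $x=x_s+x_n$ with $[x_s,x_n]=0$, compatible with $\ad$, and
  $x_s$ is conjugate to an element of $\frt$ \cite[4.4, 11.8]{Bo}.
\item\label{ft-lang} ({\em Lang's theorem}) Over a finite field $k$ with
  Frobenius $F$, the map $g\mapsto g^{-1}F(g)$ is surjective on $G(\kb)$. Every
  parabolic $k$--subgroup contains a Borel $k$--subgroup, every Borel
  $k$--subgroup contains a maximal $k$--torus, and Borel $k$--subgroups are
  $G(k)$--conjugate \cite[\S16]{Bo}, \cite[\S1.17]{Ca}.
\end{enumerate}

\subsection{The discriminant}
The number $N$ of roots of $G$ is a locally constant function on $\Spec(R)$.
Working on each of the finitely many open and closed subsets where it is constant,
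we define a regular function on $\uW(\frg)$ by
\[ \delta(x)=\tr\bigl(\textstyle\bigwedge^N\ad x\bigr). \]
Up to sign, this is a coefficient of the characteristic polynomial of $\ad x$.
It is $G$--invariant and commutes with base change. In the situation of
\ref{facts-tori}\ref{ft-split},
\begin{equation}\label{eq-disc}
 \delta(y)=\textstyle\prod_{\alpha\in\Phi}d\alpha(y)\qquad(y\in\frt).
\end{equation}

The following proposition is known; compare [XIV, \S3] and the study of regular
semisimple sections in \cite[\S4]{BC}. We give a direct proof.

\begin{prop}\label{prop-cent}
If $\delta(x)\in R^\times$ for some $x\in\frg$, then $G$ has a maximal torus,
namely the fibrewise identity component of the centralizer of $x$.
\end{prop}

\begin{proof}
We first find a smooth surjection $Y\to\Spec(R)$ and a maximal torus $T'$ of
$G_Y$ with $x\in\Lie(T')$. For this we may assume that $G$ has a split maximal
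torus $T$. Let $\frt^\circ\subset\uW(\frt)$ be the open subscheme where $\delta$
is invertible, and consider
\[ a\colon G\times\frt^\circ\to\uW(\frg),\qquad (g,y)\mapsto\Ad(g)y. \]
At a geometric point $(1,y)$, the differential of $a$ has image
$[\frg,y]+\frt$, which is $\frg$ by \eqref{eq-disc}. Being $G$--equivariant, $a$
is therefore smooth. Every geometric point $z$ with $\delta(z)\ne0$ lies in its
image. Indeed, after conjugation $z_s\in\frt$. Since
$\delta(z_s)=\delta(z)\ne0$, we get $z\in\Ker(\ad z_s)=\frt$. Hence
$Y=a^{-1}(x)$ is smooth and surjective over $\Spec(R)$. If $(g,y)$ is its
tautological point, then $T'={}^gT_Y$ has the required property.

Now let $C\subset G$ be the centralizer of $x$, a closed subgroup scheme of finite
presentation. We have $T'\subset C_Y$. On each geometric fibre,
$\Lie(C)=\Ker(\ad x)=\Lie(T')$ by \eqref{eq-disc}. So that fibre of $C$ is
smooth, and its identity component is the fibre of $T'$. As $T'$ is flat over
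$Y$, the fibrewise criterion \cite[17.9.5]{EGA} shows that $T'\to C_Y$ is an open
immersion.

Let $C^0\subset C$ be the union of the identity components of the fibres. Its
preimage under the open surjection $C_Y\to C$ is $T'$. Thus $C^0$ is an open
subgroup scheme with $(C^0)_Y=T'$, and by descent it is a maximal torus of $G$.
\end{proof}

Next comes a property of Springer's twisted Coxeter elements \cite[\S7]{Sp}. For
$\gamma=1$ it is a classical property of Coxeter elements
\cite[VI, \S1.11]{Bou}.

\begin{lem}\label{lem-cox}
Let $\Phi$ be a reduced root system with base $\Delta$, and let $\gamma$ be an
automorphism of $\Phi$ preserving $\Delta$. Let $\alpha_1,\dots,\alpha_m$
represent the $\gamma$--orbits in $\Delta$, with reflections $s_1,\dots,s_m$. Put
\[ c=s_1\cdots s_m\gamma,\qquad\theta_i=s_1\cdots s_{i-1}(\alpha_i). \]
Then $\theta_1,\dots,\theta_m$ is part of a basis of $\ZZ\Phi$, and every
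$c$--orbit in $\Phi$ contains some $\theta_i$.
\end{lem}

\begin{proof}
The first claim holds because $\theta_i\in\alpha_i+\sum_{j<i}\ZZ\alpha_j$.

Suppose that $v\in\ZZ\Phi$ is fixed by $c$. Let $h_i$ be the linear form that
adds up the coordinates along the $\gamma$--orbit of $\alpha_i$. In the sequence
\[ v,\quad\gamma v,\quad s_m\gamma v,\quad\dots,\quad s_1\cdots s_m\gamma v=v, \]
only the step $s_i$ can change $h_i$. So this step does not change $h_i$ either,
which means that $s_i$ fixes the vector to which it is applied. All terms of the
sequence are therefore equal. Thus $v$ is fixed by $\gamma$ and the $s_i$, hence
by all simple reflections, and $v=0$.

It follows that each $c$--orbit in $\Phi$ has sum zero. It thus contains roots
of both signs, and so contains a root $\beta>0$ with $c^{-1}\beta<0$. Since
$\gamma$ preserves signs, $s_m\cdots s_1\beta<0$. Take the least $i$ with
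$s_i\cdots s_1\beta<0$. The only positive root that $s_i$ makes negative is
$\alpha_i$. Hence $s_{i-1}\cdots s_1\beta=\alpha_i$, that is, $\beta=\theta_i$.
\end{proof}

For finite $k$, the next result is the Chevalley--Serre theorem [XIV, App.].
We keep their plan, which is to twist a torus, by a Coxeter element in the split
case, so that linearly independent roots represent all Galois orbits, and then to
use linear algebra. Lemma~\ref{lem-cox} removes the reduction to simple groups and
the case distinctions.

\begin{prop}\label{prop-field}
If $G$ is adjoint over a field $k$, then $\delta(x)\ne0$ for some $x\in\frg$.
\end{prop}

\begin{proof}
Let $T$ be a maximal torus of $G_{\kb}$. Since $G$ is adjoint, the dual of $\frt$
is $\ZZ\Phi\otimes\kb$. Every root belongs to a basis of $\ZZ\Phi$, so no
$d\alpha$ is zero. By \eqref{eq-disc}, $\delta$ is a non-zero polynomial. This
settles the case of infinite $k$.

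Let $k=\mathbb F_q$, and let $F$ be the Frobenius automorphism of $\kb$, acting on
$G(\kb)$ and on $\frg\otimes\kb$. Choose $T$ and a Borel subgroup containing it to
be defined over $k$. Then $F$ induces an automorphism $\gamma$ of $\Phi$ that
preserves $\Delta$ and satisfies $d(\gamma\alpha)(Fy)=d\alpha(y)^q$ for
$y\in\frt$. We use the notation of \ref{lem-cox}. Let $n\in G(\kb)$ represent the
element $s_1\cdots s_m$ of the Weyl group, and write $n=g^{-1}F(g)$ by Lang's
theorem. The subspace $\Ad(g)\frt$ is $F$--stable, hence defined over $k$.
Therefore
\[ V=\{y\in\frt:\Ad(g)y\in\frg\}=\{y\in\frt:\Ad(n)Fy=y\} \]
is a $k$--form of $\frt$. For $y\in V$ and $\alpha\in\Phi$ we have
\[ d(c\alpha)(y)=d(c\alpha)\bigl(\Ad(n)Fy\bigr)=d(\gamma\alpha)(Fy)=d\alpha(y)^q.\]
So the vanishing of $d\alpha(y)$ depends only on the $c$--orbit of $\alpha$. By
\ref{lem-cox} and \eqref{eq-disc}, it suffices to find $y\in V$ with
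$d\theta_i(y)\ne0$ for all $i$; then $x=\Ad(g)y$ will do.

Fix a $k$--basis $(e_j)$ of $\kb$ and write $d\theta_i|_V=\sum_j e_j\ell_{i,j}$
with $\ell_{i,j}\in V^*$. By \ref{lem-cox},
$d\theta_1\wedge\dots\wedge d\theta_m\ne0$. Expanding this product, we find
indices $j_1,\dots,j_m$ such that the forms $\ell_{i,j_i}$ are linearly
independent. Choose $y\in V$ with $\ell_{i,j_i}(y)=1$ for all $i$. Then
$d\theta_i(y)$ has coordinate $1$ at $e_{j_i}$, so it is not zero.
\end{proof}

\begin{thm}[{\cite[2.6, 2.8]{GN}}]\label{thm-tori}
Let $R$ be an LG-ring. Then $G$ has a maximal torus. More generally, each
parabolic subgroup of $G$ contains a maximal torus of $G$.
\end{thm}

\begin{proof}
For the first claim we may assume that $G$ is adjoint, by
\ref{facts-tori}\ref{ft-ad}. By \ref{prop-field} and \ref{lem-LG}, $\delta$ has a
unit value on $\frg$, and \ref{prop-cent} gives a maximal torus. Over an affine
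base, a parabolic subgroup has a Levi subgroup [XXVI, 2.3]. This is a reductive
group of the same rank as $G$, and we apply the first claim to it.
\end{proof}

\section{Parabolic subgroups (transversality, conjugacy)}\label{sec-par}

We call two parabolic subgroups {\em transversal\/} if the sum of their Lie
algebras is $\frg$. Opposite Borel subgroups are transversal, and so are any
parabolic subgroups containing them. In this section $P$ and $P'$ are opposite
parabolic subgroups of $G$, with unipotent radicals $U$ and $U'$ and common Levi
subgroup $L=P\cap P'$.

\subsection{Some known facts}\label{facts-par}
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{fp-levi} Every parabolic subgroup of $G$ has an opposite
  [XXVI, 4.3.5], and any two Levi subgroups of $P$ are $U(R)$--conjugate
  [XXVI, 1.8]. As a scheme, $U\cong\uW(E)$ for a finite projective $R$--module $E$
  [XXVI, 2.5].
\item\label{fp-type} Two parabolic subgroups have the same {\em type\/} if and only
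  if they are conjugate in each geometric fibre. The subgroup $P$ is its own
  normalizer, and $G/P$ represents the parabolic subgroups of the type of $P$
  [XXVI, 1.2, 3.2, 3.6].
\item\label{fp-cell} The multiplication $U\times P'\to G$ and the projection
  $U'\to G/P$ are open immersions [XXVI, 4.3.2, 4.3.6].
\item\label{fp-BN} Let $k$ be a finite field and $T\subset B$ a maximal torus and a
  Borel subgroup over $k$. Then $B(k)$ and $N_G(T)(k)$ form a Tits system in
  $G(k)$. The longest element $w_0$ of its Weyl group conjugates $B$ to its
  opposite \cite[\S1.18]{Ca}. In a Tits system the double cosets $C(w)$ satisfy
  $C(w)=C(r_1)\cdots C(r_l)$ for a reduced word $w=r_1\cdots r_l$, and
  $C(r)C(w)\supset C(w)$ if $r$ is a simple reflection with $\ell(rw)<\ell(w)$
  \cite[IV, \S2]{Bou}.
\end{enumerate}

The following lemma goes back to \cite[6.27]{BT} and [XXVI, \S5]. For finite
fields we use the familiar argument that two chambers of a thick spherical
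building have a common opposite, cf.\ \cite[Ch.~3]{Ti}.

\begin{lem}\label{lem-trans}
Let $R=k$ be a field and $Q$ a parabolic subgroup of $G$. Then ${}^uP'$ is
transversal to $Q$ for some $u\in U(k)$.
\end{lem}

\begin{proof}
The elements $g$ for which ${}^gP'$ is transversal to $Q$ form an open subset of
$G$, stable under right multiplication by $P'$. It is non-empty, because Borel
subgroups are conjugate over $\kb$. So it meets the open set $UP'$, hence also the
affine space $U$. This proves the lemma for infinite $k$.

Let $k$ be finite. Choose a maximal torus and a Borel subgroup $T\subset B_L$ of
$L$. Then $B=U\rtimes B_L$ is a Borel subgroup of $G$ whose opposite
$B^-={}^{w_0}B$ lies in $P'$. Moreover $Q\supset{}^gB$ for some $g\in G(k)$, by
\ref{facts-tori}\ref{ft-lang}. Put $\Omega=C(w_0)$. By \ref{facts-par}\ref{fp-BN},
$C(r)\Omega\supset\Omega$ for every simple reflection $r$, and hence
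$C(w)\Omega\supset\Omega$ for every $w$. In particular
$B(k)\,g\,\Omega\supset\Omega$, so there exists $h\in\Omega\cap g\Omega$.

Since $h\in g\Omega$, the Borel subgroup ${}^hB$ is opposite to ${}^gB\subset Q$.
Since $h\in\Omega$, we have $h\in u\,B_L(k)\,w_0\,B(k)$ for some $u\in U(k)$, and
then ${}^hB\subset{}^uP'$. Thus ${}^uP'$ is transversal to $Q$.
\end{proof}

\begin{prop}\label{prop-trans}
Let $R$ be an LG-ring and $Q$ a parabolic subgroup of $G$. Then ${}^uP'$ is
transversal to $Q$ for some $u\in U(R)$.
\end{prop}

\begin{proof}
We need $u\in U(R)$ for which the map
\[ \varphi_u\colon\frp'\oplus\frq\to\frg,\qquad(y,z)\mapsto\Ad(u)y+z \]
is surjective. Put $M=\Hom_R(\frg,\frp'\oplus\frq)$, and consider the function
\[ f(u,\sigma)=\det(\varphi_u\circ\sigma)\quad\text{on}\quad
   U\times\uW(M)\cong\uW(E\oplus M). \]
Over a residue field, \ref{lem-trans} gives $u$ with $\varphi_u$ surjective, and
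$f(u,\sigma)=1$ for a section $\sigma$ of $\varphi_u$. By \ref{lem-LG}, $f$ has a
unit value $f(u,\sigma)$ over $R$. For this $u$ the map $\varphi_u$ is surjective.
\end{proof}

\begin{thm}[{\cite[3.1]{GN}}]\label{thm-conj}
Let $R$ be an LG-ring.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{tc-a} If $Q$ is a parabolic subgroup of the type of $P$, then
  $Q={}^{uu'}P$ with $u\in U(R)$ and $u'\in U'(R)$.
\item\label{tc-b} $G(R)=U(R)\,U'(R)\,P(R)$, and
  $\rmH^1(R,P)\to\rmH^1(R,G)$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{tc-a} By \ref{prop-trans} there is $u\in U(R)$ such that
$Q_1={}^{u^{-1}}Q$ is transversal to $P'$. View $Q_1$ as an $R$--point of $G/P$.
In a geometric fibre, the tangent space at this point is $\frg/\Lie(Q_1)$, and
$\frp'$ maps onto it. So the $P'$--orbit of $Q_1$ is open. The image of $U'$ is
also an open $P'$--orbit, and the two orbits agree because the fibre is
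irreducible. Hence the $R$--point $Q_1$ factors through the open subscheme $U'$ of
$G/P$, that is, $Q_1={}^{u'}P$ with $u'\in U'(R)$.

\ref{tc-b} For the decomposition, apply \ref{tc-a} to ${}^gP$ for $g\in G(R)$. A
$P$--torsor that induces the trivial $G$--torsor is the fibre of $G\to G/P$ over
an $R$--point, so it is trivial by \ref{tc-a}. The same holds after twisting
$P\subset G$ by any $P$--torsor, and this gives injectivity.
\end{proof}

\section{Minimal parabolic subgroups and split tori}\label{sec-min}

Here ``minimal'' and ``maximal'' refer to inclusion, and a split torus is one
isomorphic to $\GG_m^r$ with $r\ge0$. We deduce both conjugacy statements from
\ref{prop-trans} and \ref{thm-conj}.

\subsection{Some known facts}\label{facts-min}
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{fm-dyn} A cocharacter $\lambda$ of $G$ grades $R[G]$ by conjugation.
  The ideal generated by the elements of negative degree defines a parabolic
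  subgroup $\rmP_G(\lambda)$, whose Lie algebra is the sum of the weight spaces of
  weight $\ge0$. A parabolic subgroup containing a split maximal torus $T$ is
  locally $\rmP_G(\lambda)$ for a cocharacter $\lambda$ of $T$. Its unipotent
  radical is then the product of the root groups with
  $\langle\alpha,\lambda\rangle>0$ \cite[\S\S4.1, 5.1, 5.2]{Con}. If $R$ is
  connected, every parabolic subgroup is of the form $\rmP_G(\lambda)$
  \cite[7.3.1, 7.3.2]{Gi}.
\item\label{fm-lift} Over an algebraically closed field, two parabolic subgroups
  contain a common maximal torus \cite[4.5]{BT}. A smooth closed subgroup of $G$
  that contains a maximal torus of $G$ in each geometric fibre contains a split
  one \'etale-locally [XI, 4.1].
\item\label{fm-levi} The centralizer of a split subtorus is a Levi subgroup of a
  parabolic subgroup [XXVI, 6.2]. If $L$ is a Levi subgroup of $P$, then
  $Q\mapsto Q\cap L$ is a bijection from the parabolic subgroups of $G$ inside $P$
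  to the parabolic subgroups of $L$ [XXVI, 1.20].
\item\label{fm-image} If $R$ is connected, the image of a homomorphism from a split
  torus to $G$ is a split subtorus [IX, 6.8, 2.11].
\end{enumerate}

The subgroup in the next lemma appears in \cite[4.4]{BT}, in the proof of
[XXVI, 4.5.1] and in \cite[3.4(a)]{GN}. Cocharacters shorten its construction.

\begin{lem}\label{lem-proj}
Let $P'$ and $Q$ be transversal parabolic subgroups, and let $U_Q$ be the unipotent
radical of $Q$. Then $Q$ contains a parabolic subgroup of $G$ with Lie algebra
$\Lie(U_Q)+(\frp'\cap\frq)$.
\end{lem}

\begin{proof}
By transversality the multiplication $P'\times Q\to G$ is smooth. So is its fibre
over $1$, which is isomorphic to $H=P'\cap Q$. We show that the fppf subsheaf
$U_Q\cdot H$ of $Q$ is a parabolic subgroup of $G$ with the stated Lie algebra.

This claim is \'etale-local. By \ref{facts-min}\ref{fm-dyn} and \ref{fm-lift}, we
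may assume that $Q=\rmP_G(\lambda)$ and $P'=\rmP_G(\mu)$ for cocharacters
$\lambda,\mu$ of a split maximal torus $T\subset H$. Take an integer $n>0$
exceeding all $|\langle\alpha,\mu\rangle|$, and put $Q_1=\rmP_G(n\lambda+\mu)$. The
roots of $Q_1$ are those with $\langle\alpha,\lambda\rangle>0$, together with those
with $\langle\alpha,\lambda\rangle=0$ and $\langle\alpha,\mu\rangle\ge0$. Hence
$U_Q\subset Q_1$ and $\Lie(Q_1)=\Lie(U_Q)+\Lie(H)$. Also $H\subset Q_1$, because a
$T$--weight vector in $R[G]$ of negative degree for $n\lambda+\mu$ has negative
degree for $\lambda$ or for $\mu$.

We obtain a homomorphism $U_Q\rtimes H\to Q_1$ of smooth groups which is
surjective on Lie algebras. It is therefore smooth, and it is surjective since
$Q_1$ has connected fibres. Thus $U_Q\cdot H=Q_1$.
\end{proof}

\begin{thm}[{\cite[4.7(a)]{GN}} for connected $R$]\label{thm-min}
Let $R$ be an LG-ring. Any two minimal parabolic subgroups $P$ and $Q$ of $G$ are
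$G(R)$--conjugate.
\end{thm}

\begin{proof}
By \ref{prop-trans}, $P$ has an opposite $P'$ that is transversal to $Q$. As $Q$ is
minimal, \ref{lem-proj} gives $\frq=\Lie(U_Q)+(\frp'\cap\frq)$.

Pass to a geometric fibre, and take roots with respect to a maximal torus in
$P'\cap Q$. Let $\alpha$ be a root of $Q$. If $-\alpha$ is not a root of $Q$, it is
a root of $P'$ by transversality. If $-\alpha$ is a root of $Q$, it is not a root
of $U_Q$, so it is a root of $P'$ by the formula for $\frq$. Hence $Q$ lies in the
parabolic subgroup whose roots are the negatives of those of $P'$. That subgroup
is opposite to $P'$, and so conjugate to $P$.

By symmetry, in each geometric fibre $P$ also lies in a conjugate of $Q$. Thus $P$
and $Q$ have the same type, and \ref{thm-conj}\ref{tc-a} applies.
\end{proof}

The last step follows the classical argument over a field \cite[\S4]{BT}.

\begin{thm}[{\cite[4.7(b)]{GN}} for linear $G$]\label{thm-split}
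Let $R$ be a connected LG-ring. Any two maximal split subtori of $G$ are
$G(R)$--conjugate.
\end{thm}

\begin{proof}
Let $S$ be a maximal split subtorus and $L=\Cent_G(S)$. We first note:
\begin{equation}\label{eq-max}
\text{every homomorphism from a split torus $S'$ to $L$ factors through $S$.}
\end{equation}
Indeed, by \ref{facts-min}\ref{fm-image} the image of $S\times S'\to G$ is a split
subtorus. It contains $S$, so it equals $S$.

In particular every cocharacter of $L$ is central. By
\ref{facts-min}\ref{fm-dyn}, $L$ has no parabolic subgroup other than itself. So
by \ref{facts-min}\ref{fm-levi}, $L$ is a Levi subgroup of a minimal parabolic
subgroup of $G$. The same holds for the centralizer of a second maximal split
subtorus $S'$. By \ref{thm-min} and \ref{facts-par}\ref{fp-levi}, we can
conjugate $S'$ by an element of $G(R)$ so that $\Cent_G(S')=L$. Then
$S'\subset S$ by \eqref{eq-max}, and $S'=S$ by maximality.
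\end{proof}

\end{document}
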